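\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\bk}{\Bbbk}
\newcommand{\Ret}{\mathbf{Ret}}
\newcommand{\und}{\lvert-\rvert}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Calc}{Calc}
\DeclareMathOperator{\DG}{DG}
\DeclareMathOperator{\DGA}{DGA}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Ban}{Ban}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}
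\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{eg}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}
\title[Canonical differential calculi in all degrees]{Canonical differential calculi in all degrees via infinitesimal cosimplicial objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M05, 58B34, 16E45; Secondary 18A32, 16R10, 16H05}

\begin{abstract}
Let $\V$ be a locally presentable monoidal additive category with right exact tensor product. Flood, Lobbia and Tendas obtain canonical first order differential calculi from an accessible, continuous, faithful isofibration $\E\to\Mon(\V)$ with locally presentable domain. We prove that an arbitrary functor $\E\to\Mon(\V)$ determines canonical differential calculi in all degrees. Under their hypotheses the first order part is theirs, while the whole calculus can be a proper quotient of the maximal prolongation. We also extend their existence theorem for universal objects to all degrees, replacing presentability and accessibility by a factorization condition which holds for Banach algebras. For algebras over a commutative ring, a refinement which changes nothing over $\mathbb Q$ recovers both the K\"ahler forms in every characteristic and the forms of Corti\~nas, as they asked. Finally, relative to the identities of $r\times r$ matrices in characteristic zero, the de Rham cohomology of an Azumaya algebra of degree $r$ is shown to be that of its $\PGL_r$-torsor.
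\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Differential forms on a manifold or an affine scheme involve no choices, and they pull back along every map. A noncommutative algebra, by contrast, carries many differential calculi in the sense of Woronowicz \cite{Wor}. Flood, Lobbia and Tendas \cite{FLT} proposed that the choice be made by an ambient category $\E$, viewed through a functor $(-)_0\colon\E\to\Mon(\V)$ to the monoids of a monoidal additive category. Their main result \cite[Theorem 4.3.4 and Corollary 4.3.5]{FLT} assumes that $\V$ and $\E$ are locally presentable, that the tensor product is accessible and right exact, and that $(-)_0$ is an accessible, continuous, faithful isofibration. It produces a universal square-zero extension $L'E$ of each $E\in\E$, and from it a functorial first order calculus $\Calc^1_\E(E)$. Their de Rham complex $\dR_\E(E)$ is the maximal prolongation of this calculus.

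The category $\E$ thus plays no further role after degree one, and two classical calculi are missed as a result. For commutative algebras $\dR_\E$ need not satisfy $(da)^2=0$ when $2$ is not invertible. For the commutator-nilpotent algebras of Kapranov \cite{Kap} it can be strictly larger than the calculus of Corti\~nas \cite{Cor} (cf.~\cite[Example 5.2.4]{FLT}). On account of these two examples, the introduction of \cite{FLT} calls for a higher order version of the construction.

In this article we give such a version, and weaken the hypotheses at the same time. We test an object of $\E$ against the cosimplicial objects of $\E$ whose codegeneracies have square-zero kernel. For $\V$ as above, this attaches to \emph{every} functor $\E\to\Mon(\V)$ a functor $\Omega^\bullet_\E$ from $\E$ to differential calculi, characterized by a universal property (cf.~Theorem \ref{thm:calculus}). Suppose next that $\E$ has finite copowers and a factorization system for families of morphisms compatible with $(-)_0$. Then each $E$ has a universal test object $LE$, whose term of degree one is $L'E$ (cf.~Theorem \ref{thm:adjoint}). Here $\V$ need only have kernels. The main result of \cite{FLT} is the first order part of a special case of these two theorems (cf.~Corollary \ref{cor:FLT}).

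For algebras over a commutative ring $\bk$ we also define a functorial quotient $\Omega^\bullet_{\E,\alt}$, equal to $\Omega^\bullet_\E$ in degrees at most one, and in all degrees if $\mathbb Q\subseteq\bk$. This single construction gives the universal forms and the K\"ahler forms over every $\bk$. In characteristic zero it gives the smooth de Rham complex, the central forms of Dubois-Violette \cite{DV}, and the forms of Corti\~nas (cf.~Section \ref{sec:examples}). Both examples raised in \cite{FLT} are thereby accounted for.

\subsection{Some implications}
The higher degrees carry geometric information which first order calculi cannot detect. Let $\E_r$ be the category of algebras satisfying the polynomial identities of $M_r(\bk)$, where $\bk$ is a field of characteristic zero and $r\ge2$. The canonical first order calculus of $M_r(\bk)$ in $\E_r$ is the universal one, so $\dR_{\E_r}(M_r(\bk))$ has no cohomology in positive degrees. The cohomology of $\Omega^\bullet_{\E_r}(M_r(\bk))$, however, is that of $\PGL_r$. More generally, for any Azumaya algebra of degree $r$ one obtains the de Rham cohomology of the associated principal bundle (cf.~Theorem \ref{thm:azumaya}). This yields an analogue of Grothendieck's comparison theorem, a kind of result also suggested in \cite[Section 1.1]{FLT}.

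The weaker hypotheses admit analytic examples. Banach algebras with contractive homomorphisms lie outside the scope of the existence theorem of \cite{FLT}, but are covered by ours (cf.~Example \ref{eg:banach}).

\subsection{Overview of results}
Section \ref{sec:prelim} fixes notation and identifies dg-algebras in $\V$ with certain cosimplicial monoids. Section \ref{sec:construction} contains the two existence theorems, the comparison with \cite{FLT}, and an example showing that universal objects can fail to exist without our compatibility condition. In Section \ref{sec:examples} we compute the calculus in the classical cases and for every variety defined by multilinear identities, and we construct the alternating quotient. Section \ref{sec:azumaya} treats Azumaya algebras.

\subsection{Alternative approaches}
The description of forms as functions on infinitesimal simplices comes from synthetic differential geometry; see Kock \cite{Kock}, Breen and Messing \cite{BM} for schemes, and Stel \cite{Stel} for $C^\infty$-rings. The whiskers of Section \ref{subsec:alt} are adapted from \cite{Kock}.

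Our formulas for denormalization are those of Castiglioni and Corti\~nas \cite{CC}, who also relate universal forms to the cosimplicial ring of copowers. A left adjoint to denormalization of commutative algebras is used by Pridham \cite{Pri}. Cabrera and del Hoyo \cite[Section 5]{CdH} recently exhibited dg-algebras as the reflective subcategory of ``infinitesimal'' cosimplicial algebras, the obstruction being the products of overlapping tensors. Proposition \ref{prop:DK} is a form of their result for monoids in $\V$, and we claim no novelty for it in the case of ordinary algebras. Each of these works concerns a fixed kind of algebra, whereas our subject is the dependence on an arbitrary $\E$.

The categorical Lemmas \ref{lem:factor} and \ref{lem:reflect} follow standard arguments (cf.~\cite[Sections 15--16]{AHS}), and the proof of Theorem \ref{thm:PI} uses the Grassmann envelope familiar from Kemer's work \cite{Kem}. The calculus we find on $M_r(\bk)$ is the derivation-based calculus of \cite{DKM}. Its counterpart for smooth endomorphism bundles, and the relation with principal bundles, are surveyed in \cite{Mas}. The point of Theorem \ref{thm:azumaya} is that polynomial identities alone force such a calculus.

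\section{Preliminaries: Cosimplicial monoids in a monoidal category}\label{sec:prelim}

In this section we collect what we need about dg-algebras and the Dold--Kan correspondence. Throughout, $\V$ is an additive monoidal category with kernels whose tensor product is additive in each variable. We call $\V$ \emph{right exact} if it also has cokernels and $\otimes$ preserves them in each variable. In that case a tensor product of epimorphisms is an epimorphism.

An \emph{element} of an object is a morphism into it. The product of two elements of a monoid, with domains $T$ and $T'$, has domain $T\otimes T'$. Our computations in a general $\V$ never permute elements, so no braiding is needed.

\subsection{Differential calculi and factorizations}
Write $\DGA(\V)$ for the category of non-negatively graded dg-algebras in $\V$. Given a dg-algebra $\Theta$ and a morphism of monoids $f\colon A\to\Theta^0$, put
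\[
p_n^f\colon A^{\otimes(n+1)}\longrightarrow\Theta^n,\qquad a_0\otimes\dots\otimes a_n\longmapsto f(a_0)\,df(a_1)\cdots df(a_n).
\]
If $i$ is the unit of $A$, the Leibniz rule gives
\begin{equation}\label{eq:pn}
d\circ p^f_n=p^f_{n+1}\circ(i\otimes1),\qquad p^f_n\cdot p^f_l=p^f_{n+l}\circ c_{n,l},
\end{equation}
where
\[
c_{n,l}(a_0\otimes\dots\otimes a_{n+l+1})=\sum_{j=0}^n(-1)^{n-j}\,a_0\otimes\dots\otimes a_ja_{j+1}\otimes\dots\otimes a_{n+l+1}
\]
depends only on $A$. When $f$ is the identity we write $p_n$.

\begin{defi}
A \emph{differential calculus} over $A$ is a dg-algebra $\Theta$ with $\Theta^0=A$ for which every $p_n$ is an epimorphism. These form a full subcategory $\Calc^\bullet(\V)$ of $\DGA(\V)$.
\end{defi}

A morphism $g$ of dg-algebras satisfies $g^np_n=p_n^{g^0}$. If its domain is a calculus it is therefore determined by $g^0$, and we say that $g$ \emph{extends} $g^0$. If its codomain is a calculus and $g^0$ is invertible, every $g^n$ is an epimorphism. We write $\Omega^\bullet_{A,u}$ for the universal calculus over $A$.

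A \emph{family} will be a collection $(m_t\colon C\to W_t)$ of morphisms with common domain, indexed by a class. It is \emph{orthogonal} to an epimorphism $e$ if, whenever $m_ta=b_te$ for all $t$, there is a $w$ with $we=a$. This \emph{diagonal} $w$ is unique and satisfies $m_tw=b_t$. A family is \emph{strongly monic} if it is jointly monic and orthogonal to all epimorphisms. A family containing a strong monomorphism is strongly monic.

\begin{lemma}\label{lem:factor}
In a cocomplete and co-wellpowered category, every family $(f_t)$ factors as $f_t=m_tq$ with $q$ an epimorphism and $(m_t)$ strongly monic.
\end{lemma}
\begin{proof}
Let $q$ be the wide pushout of all epimorphisms through which every $f_t$ factors, and write $f_t=m_tq$. By the choice of $q$, any epimorphism through which every $m_t$ factors is invertible. This applies to the coequalizer of a pair equalized by all $m_t$, so the family is jointly monic. If $m_ta=b_te$ with $e$ epic, it applies to the pushout of $e$ along $a$, which gives the diagonal.
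\end{proof}

Locally presentable categories are cocomplete and co-wellpowered \cite[Theorem 1.58]{AR}.

\subsection{Infinitesimal cosimplicial monoids}
We denote by $\delta^i\colon[n-1]\to[n]$ the coface omitting $i$, and by $\sigma^j\colon[n]\to[n-1]$ the codegeneracy identifying $j$ and $j+1$. The normalization of a cosimplicial object $X$ of $\V$ is $N^nX=\bigcap_j\ker\sigma^j$, with differential $\sum_i(-1)^i\delta^i$. Since $\V$ is additive and idempotent complete, the Dold--Kan theorem says that $N$ is an equivalence from cosimplicial objects to non-negatively graded cochain complexes (cf.~\cite[Theorem 1.2.3.7]{Lur}). If $X$ is a cosimplicial monoid, then $NX$ is a dg-algebra under the cup product $x\cup y=\lambda_*(x)\rho_*(y)$. Here $\lambda\colon[p]\to[p+q]$ and $\rho\colon[q]\to[p+q]$ are the front and back faces.

We recall the inverse of $N$ from \cite{CC}. Let $\Lambda_n$ be the exterior algebra over $\mathbb Z$ on $e_1,\dots,e_n$. Put $e_0=0$ and $v_i=e_i-e_{i-1}$. For $S\subseteq\{1,\dots,n\}$ let $v_S$ be the product of the $v_i$, $i\in S$, in increasing order. Given a complex $C$, set
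\[
K^nC=\bigoplus_p\Lambda_n^p\otimes C^p=\bigoplus_S v_S\,C^{|S|}.
\]
For $\alpha\colon[n]\to[m]$ let $\bar\alpha\colon\Lambda_n\to\Lambda_m$ be the ring map $e_i\mapsto e_{\alpha(i)}-e_{\alpha(0)}$, and define
\begin{equation}\label{eq:K}
\alpha_*(\xi\,x)=\bar\alpha(\xi)\,x+e_{\alpha(0)}\bar\alpha(\xi)\,dx .
\end{equation}
This is functorial because $d^2=0$ and $e_{\beta(0)}+\bar\beta(e_{\alpha(0)})=e_{\beta\alpha(0)}$.

The codegeneracy $\sigma^j$ kills $v_{j+1}$ and renumbers the other $v_i$, so
\begin{equation}\label{eq:ker}
\ker\sigma^j=\bigoplus_{S\ni j+1}v_S\,C^{|S|},\qquad N^nKC=v_1\cdots v_n\,C^n.
\end{equation}
For $0<i<n$ the coface $\delta^i$ fixes $v_l$ if $l<i$, sends $v_i$ to $v_i+v_{i+1}$, and sends $v_l$ to $v_{l+1}$ if $l>i$. The coface $\delta^n$ fixes every $v_l$, and $\bar\delta^0(v_l)=v_{l+1}$. Hence $\sum_i(-1)^i\delta^i(v_1\cdots v_{n-1}x)$ telescopes to $v_1\cdots v_n\,dx$. Thus $NKC=C$, and $K$ is inverse to $N$.

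If $\Theta$ is a dg-algebra, the product $(\xi x)(\eta y)=(\xi\eta)(xy)$ makes each $K^n\Theta$ a monoid. The maps \eqref{eq:K} are multiplicative, by the Leibniz rule and $e_{\alpha(0)}^2=0$. So $K\Theta$ is a cosimplicial monoid.

\begin{defi}
A morphism of monoids is \emph{square-zero} if $xy=0$ for all elements $x,y$ of its kernel. A cosimplicial monoid is \emph{infinitesimal} if all its codegeneracies are square-zero.
\end{defi}

\begin{prop}[cf.~{\cite[Section 5]{CdH}}]\label{prop:DK}
The functors $K$ and $N$ are mutually inverse equivalences between $\DGA(\V)$ and the category of infinitesimal cosimplicial monoids in $\V$.
\end{prop}
\begin{proof}
Let $\mu$ be any cosimplicial monoid structure on $KC$. By \eqref{eq:ker}, it is infinitesimal exactly when
\begin{equation}\label{eq:overlap}
\mu(v_Sx,v_Ty)=0\quad\text{whenever }S\cap T\ne\emptyset .
\end{equation}
In particular $K\Theta$ is infinitesimal. For $x\in C^p$ and $y\in C^q$ we have $\lambda_*(v_1\cdots v_px)=v_1\cdots v_px$ and
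\[
\rho_*(v_1\cdots v_q\,y)=v_{p+1}\cdots v_{p+q}\,y+(v_1+\dots+v_p)v_{p+1}\cdots v_{p+q}\,dy .
\]
So \eqref{eq:overlap} implies
\begin{equation}\label{eq:cup}
x\cup y=\mu(v_1\cdots v_p\,x,\ v_{p+1}\cdots v_{p+q}\,y).
\end{equation}
This shows that $NK\Theta=\Theta$ as dg-algebras. By the Dold--Kan theorem, it remains to prove that an infinitesimal structure $\mu$ on $KC$ equals the product $\mu'$ of $K(C,\cup)$.

The difference $\beta=\mu-\mu'$ is a cosimplicial map $KC\otimes KC\to KC$ which satisfies \eqref{eq:overlap}. By \eqref{eq:cup}, $\beta^0=0$. Assume $\beta^{n-1}=0$. Fix $x\in C^p$ and $y\in C^q$, and put $b(S,T)=\beta^n(v_Sx,v_Ty)$ for $|S|=p$ and $|T|=q$. We must show that $b(S,T)=0$ when $S$ and $T$ are disjoint.

Let $\tau=(i\ \,i+1)$, with $1\le i<n$, be a transposition which does not fix the disjoint pair $(S,T)$. Then neither set contains both $i$ and $i+1$. Let $S'$ and $T'$ be their images under the monotone surjection $\{1,\dots,n\}\to\{1,\dots,n-1\}$ identifying $i$ and $i+1$. The element $\delta^i(v_{S'}x)$ is $v_Sx+v_{\tau S}x$ if $S$ meets $\{i,i+1\}$, and is $v_Sx$ otherwise. The same holds for $T$. If both sets meet $\{i,i+1\}$, then $b(S,\tau T)=b(\tau S,T)=0$ by \eqref{eq:overlap}. In every case we obtain
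\[
0=\delta^i\beta^{n-1}(v_{S'}x,v_{T'}y)=b(S,T)+b(\tau S,\tau T).
\]
Adjacent transpositions generate the symmetric group, so $b(S,T)=\pm b(\{1,\dots,p\},\{p+1,\dots,p+q\})$. If $p+q=n$, this vanishes by \eqref{eq:cup}. If $p+q<n$, it vanishes because both arguments of $\beta^n$ come from degree $n-1$ along $\delta^n$.
\end{proof}

\section{Constructing canonical differential calculi}\label{sec:construction}

In this section $(-)_0\colon\E\to\Mon(\V)$ is an arbitrary functor, and $\und\colon\E\to\V$ is its composite with the forgetful functor. A morphism of $\E$ is \emph{square-zero} if its image in $\Mon(\V)$ is. We use the same letter for a morphism and for its image.

\subsection{The pullback construction in all degrees}
Let $[\Ret,\E]$ be the category of retractions $B\xrightarrow{s}\widehat B\xrightarrow{p}B$ in $\E$. Let $\Mod(\E)$ be the full subcategory on which $p$ is square-zero, and let $U'\colon\Mod(\E)\to\E$ send a retraction to $\widehat B$. Write ${}_E\!\Mod_E$ for the subcategory of retractions with base $B=E$ and morphisms which are the identity on the base. Let $V_E\colon{}_E\!\Mod_E\to\V$ send a retraction to $\ker|p|$.

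\begin{rmk}\label{rmk:mod}
In \cite[Section 4.1]{FLT}, where $(-)_0$ is a faithful isofibration, the underlying retraction is required to be equal to a square-zero extension $A\to A\oplus M\to A$. If $p$ is square-zero, then $\widehat B_0$ is canonically isomorphic to the square-zero extension $B_0\oplus\ker|p|$. Lifting this isomorphism to $\E$ shows that the two definitions give equivalent categories, compatibly with $U'$ and with the base.
\end{rmk}

\begin{defi}
An \emph{$\E$-dg-algebra} is a cosimplicial object $X$ of $\E$ whose codegeneracies are square-zero. These form a full subcategory $\DG(\E)$ of $[\Delta,\E]$, with a functor $\ev\colon\DG(\E)\to\E$, $X\mapsto X^0$. We write $NX$ for the normalization of the underlying cosimplicial monoid $X_0$. A \emph{probe} of $E\in\E$ is an object $(X,f\colon E\to X^0)$ of the comma category $E/\ev$.
\end{defi}

By Proposition \ref{prop:DK}, the following square is a bipullback. It is the higher order counterpart of the square which defines $\Mod(\E)$ in \cite{FLT}.
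\[
\begin{tikzcd}[column sep=large]
\DG(\E)\arrow[r,"N"]\arrow[d,hook] & \DGA(\V)\arrow[d,"K"]\\
{[\Delta,\E]}\arrow[r,"(-)_0"'] & {[\Delta,\Mon(\V)]}
\end{tikzcd}
\]

\subsection{The canonical calculus}
In this subsection we construct the smallest calculus over $E_0$ which maps to all probes of $E$.

\begin{theo}\label{thm:calculus}
Let $\V$ be right exact and let $(-)_0\colon\E\to\Mon(\V)$ be any functor. Assume either that
\begin{enumerate}[(a)]
\item $\V$ is cocomplete and co-wellpowered, for instance locally presentable; or that
\item $\V$ has (epi, strong mono) factorizations and $\ev$ has a left adjoint $L$.
\end{enumerate}
Then for each $E\in\E$ there is a differential calculus $\Omega^\bullet_\E(E)$ over $E_0$, unique up to a unique isomorphism extending $1_{E_0}$, with the following property.
\begin{itemize}
\item[$(*)$] Let $\Theta$ be a calculus and $h\colon\Theta^0\to E_0$ a morphism of monoids. Then $h$ extends to $\Theta\to\Omega_\E^\bullet(E)$ if and only if $fh$ extends to $\Theta\to NX$ for every probe $(X,f)$ of $E$.
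\end{itemize}
These calculi form a functor $\Omega_\E^\bullet\colon\E\to\Calc^\bullet(\V)$ lifting $(-)_0$. In case \textup{(b)}, $\Omega^n_\E(E)$ is the image of $p_n^\eta\colon E_0^{\otimes(n+1)}\to N^nLE$, where $\eta$ is the unit.
\end{theo}
\begin{proof}
Put $A=E_0$. For a probe $t=(X,f)$ write $p_n^t$ for $p_n^f\colon A^{\otimes(n+1)}\to N^nX$. We first factor the family $(p_n^t)_t$ as
\[
A^{\otimes(n+1)}\xrightarrow{\ \pi_n\ }\Omega^n\xrightarrow{\ m_t^n\ }N^nX,
\]
with $\pi_n$ epic and $(m^n_t)_t$ strongly monic. In case (a) this is Lemma \ref{lem:factor}. In case (b) every $p_n^t$ factors through $p_n^\eta$, so the (epi, strong mono) factorization of $p_n^\eta$ will do. The constant probe has $p_0^t=1_A$. Hence $\pi_0$ is invertible, and we take $\pi_0=1_A$.

By \eqref{eq:pn} we have, for all $t$,
\[
m_t^{n+1}\pi_{n+1}(i\otimes1)=(d\,m_t^n)\,\pi_n,\qquad
m_t^{n+l}\pi_{n+l}\,c_{n,l}=(m_t^n\cdot m_t^l)(\pi_n\otimes\pi_l).
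\]
Since $\pi_n$ and $\pi_n\otimes\pi_l$ are epic, we obtain diagonals $d\colon\Omega^n\to\Omega^{n+1}$ and $\Omega^n\otimes\Omega^l\to\Omega^{n+l}$, and every $m_t$ preserves these operations. The product on $\Omega^0$ is $c_{0,0}$, which is that of $A$. As the $m_t$ are jointly monic, the dg-algebra axioms pass from the $NX$ to $\Omega^\bullet$, and $\pi_n$ is the map $p_n$ of $\Omega^\bullet$. So $\Omega^\bullet_\E(E):=\Omega^\bullet$ is a calculus over $A$, and $m_t$ extends $f$.

Composition with $m_t$ gives one implication in $(*)$. Conversely, suppose that $g_t\colon\Theta\to NX$ extends $fh$ for each $t$. Then $m_t^n\pi_nh^{\otimes(n+1)}=g_t^np_n$ with $p_n$ epic, so there are diagonals $g^n\colon\Theta^n\to\Omega^n$ with $m_t^ng^n=g_t^n$. By joint monicity they form a morphism of dg-algebras extending $h$.

Any calculus with property $(*)$ admits an extension of $f$ for every probe $(X,f)$, as one sees by applying $(*)$ to its identity morphism. Two such calculi therefore map to each other over $1_A$, and these maps are mutually inverse. Finally, let $\phi\colon E'\to E$ be a morphism of $\E$. Each probe $(X,f)$ of $E$ gives a probe $(X,f\phi)$ of $E'$. By $(*)$, $\phi$ extends to $\Omega^\bullet_\E(E')\to\Omega^\bullet_\E(E)$. Functoriality follows from the uniqueness of extensions.
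\end{proof}

\begin{cor}\label{cor:comparison}
Let $e_1\colon\E_1\to\Mon(\V)$ and $e_2\colon\E_2\to\Mon(\V)$ be as in Theorem \ref{thm:calculus}. Given a functor $k\colon\E_1\to\E_2$ and a natural isomorphism $\xi\colon e_1\Rightarrow e_2k$, the inverse of $\xi$ extends uniquely to a natural transformation $\Omega^\bullet_{\E_2}\circ k\Rightarrow\Omega^\bullet_{\E_1}$.
\end{cor}
\begin{proof}
A probe $(X,f)$ of $E$ gives a probe $(kX,kf)$ of $kE$, and $\xi$ identifies $NX$ with $N(kX)$. Now apply $(*)$. Naturality can be checked in degree zero.
\end{proof}

We say that a calculus $\Theta$ over $E_0$ \emph{lifts at $E$} if there is a cosimplicial object $X$ of $\E$ with $X^0=E$ and $X_0=K\Theta$.

\begin{cor}\label{cor:recognition}
In the setting of Theorem \ref{thm:calculus}, if $\Theta$ lifts at $E$, then any morphism $\Theta\to\Omega^\bullet_\E(E)$ extending $1_{E_0}$ is an isomorphism.
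\end{cor}
\begin{proof}
The probe $(X,1_E)$ gives a morphism $\Omega^\bullet_\E(E)\to NX=\Theta$ extending $1_{E_0}$. Both composites extend the identity.
\end{proof}

\subsection{Existence of left adjoints}
We now give conditions under which the universal objects exist inside $\E$. In this subsection $\V$ need not be right exact.

\begin{defi}\label{def:tame}
The functor $(-)_0$ is \emph{tame} if $\E$ has the copowers $E\amalg\dots\amalg E$ with finitely many, and at least one, summands, and there are a class $\Q$ of epimorphisms and a class $\M$ of families in $\E$ such that:
\begin{enumerate}[(i)]
\item every family factors as a morphism in $\Q$ followed by a family in $\M$;
\item families in $\M$ are orthogonal to morphisms in $\Q$;
\item $\und$ sends families in $\M$ to jointly monic families.
\end{enumerate}
\end{defi}

\begin{rmk}\label{rmk:tame}
By Lemma \ref{lem:factor}, $(-)_0$ is tame if $\E$ is cocomplete and co-wellpowered and $\und$ preserves jointly monic families. The last condition holds whenever $\und$ has a left adjoint.
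\end{rmk}

\begin{lemma}\label{lem:reflect}
Let $(-)_0$ be tame, $\J$ a small category, and $W$ a set of arrows of $\J$. The diagrams sending $W$ to square-zero morphisms form a reflective subcategory of $[\J,\E]$, and the reflections are componentwise epic.
\end{lemma}
\begin{proof}
Given $P\colon\J\to\E$, let $(f_t\colon P\to X_t)$ be the family of all morphisms to diagrams in the subcategory. For each $a\in\J$ factor $(f_t^a)_t$ as $q^a\colon P^a\to R^a$ in $\Q$ followed by $(m^a_t)_t$ in $\M$. For $\alpha\colon a\to b$ we have $m_t^bq^bP(\alpha)=X_t(\alpha)m_t^aq^a$. The resulting diagonals $R(\alpha)$ make $R$ a functor and make $q$ and the $m_t$ natural.

Let $\alpha\in W$, and let $x,y$ lie in the kernel of $R(\alpha)$. Then $m^a_tx$ and $m^a_ty$ lie in the kernel of $X_t(\alpha)$, so $m^a_t(xy)=0$ for all $t$. Condition (iii) gives $xy=0$. Thus $R$ lies in the subcategory. Every $f_t$ factors through $q$, and does so uniquely because $q$ is epic.
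\end{proof}

\begin{theo}\label{thm:adjoint}
Let $\V$ be a monoidal additive category with kernels, and let $(-)_0\colon\E\to\Mon(\V)$ be tame.
\begin{enumerate}[(i)]
\item The functor $\ev\colon\DG(\E)\to\E$ has a left adjoint $L$ with invertible unit, so that we may take $L^0E=E$.
\item The functor $U'\colon\Mod(\E)\to\E$ has a left adjoint, given by
\[
L'E=\bigl(E\xrightarrow{\ \delta^1\ }L^1E\xrightarrow{\ \sigma^0\ }E\bigr),
\]
with unit $\delta^0\colon E\to L^1E$.
\item If $\E$ has binary coproducts and $\und$ has a left adjoint, then every $V_E$ has a left adjoint.
\end{enumerate}
\end{theo}
\begin{proof}
(i) Let $P^n$ be the copower of $E$ by the set $[n]=\Delta([0],[n])$. Cosimplicial maps $P\to X$ correspond to morphisms $E\to X^0$. Hence the reflection $q\colon P\to LE$ into $\DG(\E)$, provided by Lemma \ref{lem:reflect}, has the required universal property. The codiagonals map $P$ to the constant cosimplicial object on $E$, which lies in $\DG(\E)$. So the epimorphism $q^0$ is split monic, and thus invertible.

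(ii) Let $Y=(B\xrightarrow{s}\widehat B\xrightarrow{p}B)$ lie in $\Mod(\E)$, and let $f\colon E\to\widehat B$. Define $g\colon P^1\to\widehat B$ to be $spf$ on the summand $0$ and $f$ on the summand $1$. A morphism $(u,\hat u)\colon L'E\to Y$ with $\hat u\delta^0=f$ must have $u=pf$ and $\hat uq^1=g$. Since $q^1$ is epic, there is at most one. Conversely, if $g=\hat uq^1$, then $\hat u\delta^1=spf$, $\hat u\delta^0=f$ and $p\hat u=pf\sigma^0$, so $(pf,\hat u)$ is such a morphism. It therefore suffices to show that $g$ factors through $q^1$.

To do so we build an $\E$-dg-algebra out of $g$. For each $n$, factor the family $(gP(\alpha))$, indexed by the arrows $\alpha\colon[n]\to[1]$ of $\Delta$, as
\[
P^n\xrightarrow{\ r^n\ }R^n\xrightarrow{\ m_\alpha\ }\widehat B,\qquad r^n\in\Q,\quad(m_\alpha)_\alpha\in\M .
\]
For $\beta\colon[n]\to[n']$ and $\alpha'\colon[n']\to[1]$ we have $m_{\alpha'}r^{n'}P(\beta)=m_{\alpha'\beta}\,r^n$. So there is a diagonal $R(\beta)$ with
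\[
R(\beta)r^n=r^{n'}P(\beta),\qquad m_{\alpha'}R(\beta)=m_{\alpha'\beta}.
\]
Thus $R$ is a cosimplicial object and $r\colon P\to R$ is a cosimplicial map.

The composite $pgP(\alpha)$ equals $pf$ on every summand of $P^n$. As $r^n$ is epic, $pm_\alpha$ does not depend on $\alpha$. Given $\sigma^j\colon[n]\to[n-1]$, choose any $\alpha'\colon[n-1]\to[1]$. Then
\[
pm_\alpha=pm_{\alpha'\sigma^j}=pm_{\alpha'}R(\sigma^j)\qquad\text{for all }\alpha\colon[n]\to[1].
\]
If $x,y$ lie in the kernel of $R(\sigma^j)$, it follows that $m_\alpha x$ and $m_\alpha y$ lie in the kernel of $p$. Hence $m_\alpha(xy)=0$ for all $\alpha$, and so $xy=0$. Thus $R\in\DG(\E)$, and $r$ factors through $q$. In particular $g=m_{1_{[1]}}r^1$ factors through $q^1$.

(iii) Let $F$ be left adjoint to $\und$. For $T\in\V$ consider the retraction $E\to E\amalg FT\to E$, whose second map restricts on $FT$ to the transpose of $0\colon T\to|E|$. Morphisms from it to $Y\in{}_E\!\Mod_E$ which are the identity on the base correspond to morphisms $T\to V_EY$. Now reflect this retraction into $\Mod(\E)$ by Lemma \ref{lem:reflect}. It maps to the constant retraction on $E$, so, as in (i), the reflection is invertible on the base. This gives the left adjoint.
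\end{proof}

\begin{eg}[Topological algebras]
The forgetful functor from real topological algebras to real algebras is tame. Take $\Q$ to be the continuous surjections, and $\M$ the jointly injective families whose domain has the initial topology. Coproducts are the algebraic ones, with the finest algebra topology for which the inclusions are continuous.
\end{eg}

\begin{eg}[Banach algebras]\label{eg:banach}
Let $\V=\Ban_b$ be the category of Banach spaces and bounded maps, with the projective tensor product. It is right exact, and closures of images give (epi, strong mono) factorizations. Let $\E$ be the locally presentable category of unital Banach algebras and contractive homomorphisms. The hypotheses of \cite[Theorem 4.3.4]{FLT} fail twice here: $\V$ is not locally presentable, and $\E\to\Mon(\V)$ is not an isofibration.

Morphisms from the convolution algebra $\ell^1(\mathbb N)$ to $E$ correspond to points of the closed unit ball of $E$. So jointly monic families in $\E$ are jointly injective, and $(-)_0$ is tame by Remark \ref{rmk:tame}. Hence $L$, $L'$ and $\Omega^\bullet_\E$ all exist. The calculus is not trivial: sending the generator $x$ of $\ell^1(\mathbb N)$ to $\epsilon\in\mathbb C[\epsilon]/(\epsilon^2)$, with the $\ell^1$-norm, shows that $dx\ne0$.

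This is consistent with the absence of a left adjoint in \cite[Example 4.3.13]{FLT}. There the $\ell^1$-norm is imposed on $A\oplus M$, whereas $\Mod(\E)$ allows every Banach algebra norm for which the section and the projection are contractive.
\end{eg}

\begin{eg}[Group algebras]
Condition (iii) of Definition \ref{def:tame} cannot be omitted from Theorem \ref{thm:adjoint}, even for a faithful accessible functor between locally presentable categories. Let $\E$ be the category of groups, with $G_0=\mathbb F_2[G]$. If $p\colon\widehat G\to G$ is square-zero, then $(g-1)(h-1)=0$ for all $g,h$ in the group $\ker p$. This forces $\ker p$ to have order at most $2$. Therefore every object of $\Mod(\E)$ has at most two morphisms to the object $Y=(1\to\mathbb Z/2\to1)$. But there are four morphisms $(\mathbb Z/2)^2\to U'Y$, so $U'$ has no left adjoint.
\end{eg}

\subsection{The locally presentable case}
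We now recover the main result of \cite{FLT}. A faithful isofibration is called \emph{weakly $\V$-geometrical} there if each $f\colon E\to U'X$ whose underlying map to the base is monic factors as $U'l\circ k$, with $k_0$ of the form $(1_{E_0},k_2)\colon E_0\to E_0\oplus M$. It is \emph{$\V$-geometrical} if, in addition, every $V_E$ has a left adjoint. For a $\V$-geometrical functor, the values of a left adjoint to $U'$ are first order $\E$-differential calculi \cite[Proposition 4.2.8]{FLT}.

\begin{cor}\label{cor:FLT}
Let $(-)_0$ be a faithful isofibration.
\begin{enumerate}[(i)]
\item Suppose $\E$ is cocomplete and co-wellpowered and $\und$ has a left adjoint. Then $(-)_0$ is $\V$-geometrical, $L'$ exists, and $L'E$ is a first order $\E$-differential calculus over $E$.
\item The assumptions of \textup{(i)} hold if $\V$ and $\E$ are locally presentable, $\otimes$ is accessible, and $(-)_0$ is accessible and continuous.
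\item If in \textup{(ii)} the category $\V$ is also right exact, then the first order part of $\Omega^\bullet_\E$ is the functor $\Calc^1_\E$ of \cite[Corollary 4.3.5]{FLT}. There is a natural morphism $\dR_\E(E)\to\Omega^\bullet_\E(E)$, which is epic in every degree and invertible in degrees $0$ and $1$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Theorem \ref{thm:adjoint} applies by Remark \ref{rmk:tame}. Every $f\colon E\to U'X$ factors through the unit $\delta^0$. As $\delta^0$ is a section of $\sigma^0$, it has the form $(1_{E_0},d)$ under the identification of Remark \ref{rmk:mod}. So $(-)_0$ is weakly $\V$-geometrical. The rest follows from Theorem \ref{thm:adjoint}(iii) and the proposition just quoted.

(ii) The forgetful functor $\Mon(\V)\to\V$ creates limits and sufficiently filtered colimits. Hence $\und$ is continuous and accessible, and has a left adjoint by \cite[Theorem 1.66]{AR}.

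(iii) By Theorem \ref{thm:adjoint}(ii), $N^1LE$ with $d=\delta^0-\delta^1$ is the bimodule with derivation underlying $L'E$. The cup product gives the correct actions, since $\omega\,\delta^0(a)=\omega\,\delta^1(a)$ for $\omega\in\ker\sigma^0$. By definition, $\Calc^1_\E(E)$ is the middle term of the (epi, strong mono) factorization of $\Omega^1_{E_0,u}\to N^1LE$ in the category of bimodules.

Theorem \ref{thm:calculus} factors the same map as $\Omega^1_{E_0,u}\to\Omega^1_\E(E)\to N^1LE$. Both arrows are bimodule maps, the first is epic, and the second is a strong monomorphism in $\V$. Cokernels of bimodules are computed in $\V$, so epimorphisms of bimodules are epic in $\V$. A diagonal in $\V$ against a monic bimodule map is again a bimodule map. Hence the second arrow is a strong monomorphism of bimodules, and the two factorizations agree. The last claim follows because maximal prolongation is left adjoint to truncation \cite[Proposition 5.2.2]{FLT}.
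\end{proof}

\section{Algebraic examples}\label{sec:examples}

In this section $\bk$ is a commutative ring, $\V$ is the category of $\bk$-modules, and $\Alg_\bk=\Mon(\V)$. The proof of Theorem \ref{thm:calculus} then gives
\begin{equation}\label{eq:concrete}
\Omega^n_\E(E)=E_0^{\otimes(n+1)}\Big/\bigcap_{(X,f)}\ker p_n^f,
\end{equation}
the intersection being taken over all probes of $E$.

\subsection{Maximal calculi}
We first check that nothing changes in the cases where the maximal prolongation already gives the expected answer.

\begin{eg}[Universal forms]\label{eg:universal}
For $\E=\Alg_\bk$, the calculus $\Omega^\bullet_{A,u}$ lifts at $A$ and maps to every calculus over $A$. By Corollary \ref{cor:recognition} it is $\Omega^\bullet_\E(A)$. The same argument applies to the category of finite-dimensional algebras over a field, which is not locally presentable.
\end{eg}

\begin{eg}[$C^\infty$-rings]\label{eg:smooth}
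Let $\E$ be the category of $C^\infty$-rings. Then $\Theta=\dR_\E(A)$ is the smooth de Rham complex (cf.~\cite[Section 1 and Example 4.3.12]{FLT}). Each $K^n\Theta=A\oplus\mathfrak n$ is a commutative $A$-algebra, where the ideal $\mathfrak n$ of terms of positive degree is nilpotent. It becomes a $C^\infty$-ring through the finite Taylor expansion
\[
\varphi(\bar a+\bar\nu)=\sum_I\frac1{I!}\,(\partial^I\varphi)(\bar a)\,\bar\nu^I,\qquad\bar a\in A^m,\quad\bar\nu\in\mathfrak n^{\times m},
\]
the axioms being the chain rule. By Hadamard's lemma the same formula then holds for all $\bar a\in(K^n\Theta)^m$. An operator $\alpha_*$ is an algebra map preserving $\mathfrak n$, so it is a $C^\infty$-morphism provided its restriction $a\mapsto a+e_{\alpha(0)}da$ to $A$ is one. This holds because $d$ is a $C^\infty$-derivation and $e_{\alpha(0)}^2=0$. So $\Theta$ lifts at $A$, and $\Omega^\bullet_\E(A)=\Theta$ by Corollaries \ref{cor:recognition} and \ref{cor:FLT}.
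\end{eg}

\begin{eg}[Central forms]\label{eg:central}
Let $\E$ consist of pairs $(A,S)$ with $S$ a central subalgebra of $A$, as in \cite[Example 4.4.6]{FLT}. These are the models of a universal Horn theory with one unary predicate, so Corollary \ref{cor:FLT}(iii) applies. The calculus $\Theta=\dR_\E(A,S)$ is the quotient of $\Omega^\bullet_{A,u}$ by the dg-ideal generated by $[S,\Omega^1_{A,u}]$.

Each $s\in S$ is central in $\Theta$, and differentiating $[s,\omega]=0$ shows that $ds$ is graded central. Hence the elements $s+e_i\,ds$, $0\le i\le n$, are central in $K^n\Theta$. They are the images of $S$ under the vertex maps $[0]\to[n]$, so the cosimplicial operators preserve the subalgebras they generate. Thus $\Theta$ lifts at $(A,S)$, and $\Omega^\bullet_\E(A,S)=\Theta$. For $\bk=\mathbb C$ and $S=Z(A)$ these are the central forms of \cite[Section 7]{DV}.
\end{eg}

\subsection{Polynomial identities}
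Let $\varphi=\sum_\tau c_\tau x_{\tau(1)}\cdots x_{\tau(m)}$ be a multilinear polynomial. For homogeneous elements $\omega_i$ of a dg-algebra $\Theta$, put
\[
\varphi^{\gr}(\omega_1,\dots,\omega_m)=\sum_\tau\pm\, c_\tau\,\omega_{\tau(1)}\cdots\omega_{\tau(m)},
\]
where $\pm$ is the Koszul sign of the permutation of the $\omega_i$. The map $\varphi^\gr\colon\Theta^{\otimes m}\to\Theta$ is a chain map, so its values generate a dg-ideal.

\begin{theo}\label{thm:PI}
Let $\Sigma$ be a set of multilinear polynomials, and let $\E\subseteq\Alg_\bk$ be the full subcategory of algebras on which they vanish. For $A\in\E$ let $J\subseteq\Omega^\bullet_{A,u}$ be the ideal generated by the values of $\varphi^\gr$, $\varphi\in\Sigma$. Then
\[
LA=K(\Omega^\bullet_{A,u}/J),\qquad \Omega^\bullet_\E(A)=NLA=\Omega^\bullet_{A,u}/J .
\]
\end{theo}
\begin{proof}
For any dg-algebra $\Theta$, the following identity holds in $K^n\Theta$:
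\begin{equation}\label{eq:grassmann}
\varphi(v_{S_1}\omega_1,\dots,v_{S_m}\omega_m)=v_{S_1}\cdots v_{S_m}\;\varphi^\gr(\omega_1,\dots,\omega_m).
\end{equation}
For large $n$ the $S_i$ can be chosen disjoint. So $\varphi$ vanishes on every $K^n\Theta$ if and only if $\varphi^\gr$ vanishes on $\Theta$. By Proposition \ref{prop:DK}, $\DG(\E)$ is therefore equivalent to the category of dg-algebras on which all the $\varphi^\gr$ vanish.

Every algebra map $A\to\Theta^0$ extends uniquely to $\Omega^\bullet_{A,u}\to\Theta$, and for such $\Theta$ the extension kills $J$. Moreover $J^0=0$, since $A\in\E$. Thus $K(\Omega^\bullet_{A,u}/J)$ is the initial probe of $A$. Its normalization is already a calculus, so it equals $\Omega^\bullet_\E(A)$ by Theorem \ref{thm:calculus}.
\end{proof}

Over a field of characteristic zero every variety of algebras is defined by multilinear identities, so the theorem covers all of them.

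\begin{eg}[Kapranov--Corti\~nas]\label{eg:cortinas}
Let $\E$ consist of the algebras whose commutator filtration satisfies $F^{\ell+1}A=0$ \cite{Kap}. The ideal $F^{\ell+1}A$ is spanned by the values of the multilinear polynomials $y_0c_1y_1\cdots c_my_m$, where the $c_j$ are iterated commutators in separate variables, with $\ell+1$ brackets in total. Their graded versions are the same expressions formed with graded commutators. So $J$ is the term $F^{\ell+1}_\gr$ of the graded commutator filtration, and
\[
\Omega^\bullet_\E(A)=\Omega^\bullet_{A,u}/F_\gr^{\ell+1}\Omega^\bullet_{A,u}.
\]
This is the calculus of \cite[equation (2)]{Cor}, in all degrees.
\end{eg}

\subsection{Alternating calculi}\label{subsec:alt}
For commutative algebras, Theorem \ref{thm:PI} gives the universal graded-commutative calculus, which imposes only $2(da)^2=0$. In this subsection we obtain the missing relation from a construction defined for every functor $\E\to\Alg_\bk$.

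\begin{defi}
An \emph{$n$-whisker} on $E$ consists of morphisms $u,u_1,\dots,u_n\colon E\to Y$ in $\E$ with the following property: for each $i$ there are a probe $(X,f)$ and a morphism $g\colon X^1\to Y$ such that $u=g\delta^1f$ and $u_i=g\delta^0f$. Given a whisker, put $D_i=u_i-u\colon E_0\to Y_0$, and define
\[
\Alt(a_0\otimes\dots\otimes a_n)=\sum_{\tau}\sgn(\tau)\,u(a_0)\,D_{\tau(1)}(a_1)\cdots D_{\tau(n)}(a_n)\in Y_0 ,
\]
where $\tau$ runs over the permutations of $\{1,\dots,n\}$. A tensor $z\in E_0^{\otimes(n+1)}$ is \emph{null} if $\Alt(z)=0$ for every $n$-whisker on $E$.
\end{defi}

Call $P\in\E$ \emph{projective} if $\E(P,-)$ sends morphisms with surjective underlying map to surjections.

\begin{defi}
The \emph{alternating calculus} $\Omega^\bullet_{\E,\alt}(E)$ is the quotient of $\Omega^\bullet_\E(E)$ by the dg-ideal generated by the elements $\Omega^\bullet_\E(\phi)(p_nz)$. Here $\phi\colon P\to E$ has projective domain, $n\ge0$, and $z\in P_0^{\otimes(n+1)}$ is null.
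\end{defi}

\begin{theo}\label{thm:alt}
For every functor $\E\to\Alg_\bk$, the alternating calculus is functorial in $E$, and the following hold.
\begin{enumerate}[(i)]
\item The map $\Omega^\bullet_\E(E)\to\Omega^\bullet_{\E,\alt}(E)$ is invertible in degrees $0$ and $1$. It is invertible in all degrees if $\mathbb Q\subseteq\bk$.
\item If $\E=\Alg_\bk$, then $\Omega^\bullet_{\E,\alt}(A)=\Omega^\bullet_{A,u}$.
\item If $\E$ is the category of commutative $\bk$-algebras, then $\Omega^\bullet_{\E,\alt}(A)$ is the algebra of K\"ahler forms $\Omega^\bullet_{A/\bk}=\bigwedge^\bullet_A\Omega^1_{A/\bk}$.
\end{enumerate}
\end{theo}
\begin{proof}
Morphisms of $\E$ send generators of the ideal to generators, which gives functoriality.

(i) Let $(X,f)$ be a probe of $P$. The composites of $f$ with the $n+1$ vertex maps $X^0\to X^n$ form a whisker, as witnessed by the edges $\{0,i\}\subseteq[n]$. Under $X_0\cong KNX$, formula \eqref{eq:K} gives $D_i(a)=e_i\,df(a)$. Hence
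\[
\Alt(z)=n!\;e_1\cdots e_n\;p_n^f(z).
\]
By \eqref{eq:concrete}, a null tensor $z$ therefore satisfies $n!\,p_nz=0$ in $\Omega^n_\E(P)$. Both claims follow.

(ii) Let $Y$ be the ordinary tensor product of the algebras $\Omega^\bullet_{P,u}$ and $\bk\langle\epsilon_1,\dots,\epsilon_n\rangle/(\epsilon_1^2,\dots,\epsilon_n^2)$. The probe $X=K\Omega^\bullet_{P,u}$ has $X^1=P\oplus\Omega^1_{P,u}$. The algebra maps $X^1\to Y$, $(a,\omega)\mapsto a\otimes1+\omega\otimes\epsilon_i$, define a whisker. For this whisker the coefficient of $\epsilon_1\cdots\epsilon_n$ in $\Alt(z)$ is $p_nz$. So null tensors already vanish in $\Omega^\bullet_{P,u}$, and the claim follows from Example \ref{eg:universal}.

(iii) By Theorem \ref{thm:PI}, $\Omega^\bullet_\E(A)$ is the initial graded-commutative dg-algebra under $A$. So there is a natural morphism $\kappa\colon\Omega^\bullet_\E(A)\to\Omega^\bullet_{A/\bk}$, and it is invertible in degrees $0$ and $1$.

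We first show that $\kappa$ kills the generators of the ideal. By naturality it is enough to show that $\kappa(p_nz)=0$ for $P$ projective and $z$ null. Such a $P$ is a retract of a polynomial algebra, so $M=\Omega^1_{P/\bk}$ is a projective $P$-module. The probe $X=K\Omega^\bullet_{P/\bk}$ has $X^1=P\oplus M$. Its $n$ insertions into $Y=(P\oplus M)^{\otimes_Pn}$ define a whisker. For this whisker $\Alt(z)$ lies in the summand $M^{\otimes_Pn}$, and is the image of $\kappa(p_nz)$ under the antisymmetrization map $\bigwedge^n_PM\to M^{\otimes_Pn}$. That map is injective for free modules, by inspection of bases, and hence for their direct summands. So $\kappa(p_nz)=0$, and $\kappa$ descends to $\bar\kappa\colon\Omega^\bullet_{\E,\alt}(A)\to\Omega^\bullet_{A/\bk}$.

Next, $\bk[x]$ is projective, and $1\otimes x\otimes x$ is null because $D_1(x)D_2(x)=D_2(x)D_1(x)$ in any commutative $Y$. Hence $(da)^2=0$ in $\Omega^\bullet_{\E,\alt}(A)$ for all $a\in A$. By graded commutativity, every one-form then has square zero. We obtain a surjective algebra map $\Omega^\bullet_{A/\bk}\to\Omega^\bullet_{\E,\alt}(A)$. Its composite with $\bar\kappa$ is the identity in degrees $0$ and $1$, and so in all degrees. Thus both maps are isomorphisms.
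\end{proof}

By part (i), Examples \ref{eg:smooth}, \ref{eg:central} and \ref{eg:cortinas} also compute the alternating calculus when $\mathbb Q\subseteq\bk$.

\section{de Rham cohomology of Azumaya algebras}\label{sec:azumaya}

In this section $\bk$ is a field of characteristic zero and $r\ge2$. Let $\E_r\subseteq\Alg_\bk$ be the full subcategory of algebras satisfying all polynomial identities of $M_r(\bk)$, and let $G=\PGL_r$. An algebra is \emph{Azumaya of degree $r$} if it is Azumaya of constant rank $r^2$ over its centre.

\subsection{Azumaya algebras and torsors}
We use two classical results. By Artin's theorem \cite[Theorem 8.3]{Art}, an algebra is Azumaya of degree $r$ if and only if it lies in $\E_r$ and has no nonzero quotient in $\E_{r-1}$. By \cite{For} and linearization, there is a multilinear polynomial $c$ whose values on $M_r(\bk)$ are central and not all zero. The following consequence is well known.

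\begin{lemma}\label{lem:azumaya}
Let $\phi\colon B\to B'$ be a morphism in $\E_r$, with $B$ Azumaya of degree $r$. Then $B'$ is Azumaya of degree $r$, the map $\phi$ sends the centre $Z$ of $B$ into the centre $Z'$ of $B'$, and $B\otimes_ZZ'\cong B'$.
\end{lemma}
\begin{proof}
A nonzero quotient of $B'$ contains a nonzero quotient of $B$, so the first claim follows from Artin's theorem. The values of $c$ on any algebra of $\E_r$ are central. Their span in $B$ is an ideal of $Z$. It lies in no maximal ideal $\mathfrak m$, because $c$ does not vanish on the central simple algebra $B/\mathfrak mB$ of degree $r$. So this span is $Z$, and $\phi(Z)\subseteq Z'$. Finally, $B\otimes_ZZ'\to B'$ is a map of projective $Z'$-modules of rank $r^2$. It is bijective modulo each maximal ideal, by simplicity, and is therefore bijective.
\end{proof}

By a \emph{$G$-algebra} we mean a commutative $\bk$-algebra $S$ with a rational action of $G$. It is \emph{principal} if $\Spec S\to\Spec S^G$ is a $G$-torsor. We let $G$ act diagonally on $M_r(S)=M_r(\bk)\otimes S$, by conjugation on the first factor. If $S\to S'$ is equivariant and $S$ is principal, faithfully flat descent gives $S'\cong S\otimes_{S^G}S'^G$, so that $S'$ is principal too.

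\begin{lemma}\label{lem:torsor}
The functor $S\mapsto M_r(S)^G$ is an equivalence from principal $G$-algebras to the full subcategory of $\E_r$ of Azumaya algebras of degree $r$. It preserves and reflects square-zero morphisms.
\end{lemma}
\begin{proof}
Over a fixed commutative algebra $Z$, this functor is the usual equivalence between the groupoids of $G$-torsors and of Azumaya algebras of degree $r$, and it commutes with base change (cf.~\cite[Chapter IV, \S2]{Mil}). On both sides a morphism amounts to a map $Z\to Z'$ together with an isomorphism from the base change. For Azumaya algebras this is Lemma \ref{lem:azumaya}, and for $G$-algebras it is the descent statement above. This proves the equivalence.

Let $I=\ker(Z\to Z')$. Since $S$ and $B=M_r(S)^G$ are faithfully flat over $Z$, the kernels of corresponding morphisms are $IS$ and $IB$, and each has square zero exactly when $I^2=0$.
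\end{proof}

\subsection{The comparison theorem}

\begin{theo}\label{thm:azumaya}
Let $A=M_r(S)^G$ be an Azumaya algebra of degree $r$, with torsor $T=\Spec S$. There are natural isomorphisms
\[
\Omega^\bullet_{\E_r}(A)\cong M_r(\Omega^\bullet_{S/\bk})^G,\qquad
H^\bullet\bigl(\Omega^\bullet_{\E_r}(A)\bigr)\cong H^\bullet(\Omega^\bullet_{S/\bk})
\]
of dg-algebras and of graded algebras, respectively. If $\bk=\mathbb C$ and the centre of $A$ is smooth of finite type, this cohomology is the singular cohomology $H^\bullet(T(\mathbb C),\mathbb C)$.
\end{theo}
\begin{proof}
Every term of a probe of $A$ receives a morphism from $A$, and so is Azumaya of degree $r$ by Lemma \ref{lem:azumaya}. Likewise every $G$-algebra under $S$ is principal. By Lemma \ref{lem:torsor}, the category of probes of $A$ is thus equivalent to the category of infinitesimal cosimplicial $G$-algebras $Y$ with an equivariant map $S\to Y^0$.

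Apply Proposition \ref{prop:DK} in the category of rational $G$-modules, and \eqref{eq:grassmann} to the commutator. This identifies such $Y$ with the $G$-equivariant graded-commutative dg-algebras under $S$. As $2$ is invertible, the initial one is $\Omega^\bullet_{S/\bk}$. Therefore
\[
LA=M_r(K\Omega^\bullet_{S/\bk})^G=K\bigl(M_r(\Omega^\bullet_{S/\bk})^G\bigr).
\]
Theorem \ref{thm:PI} gives $\Omega^\bullet_{\E_r}(A)=NLA$, and the first isomorphism follows.

Since $G$ is reductive, taking invariants is exact. The cohomology is therefore $(M_r(\bk)\otimes H^\bullet(\Omega^\bullet_{S/\bk}))^G$. The Lie algebra of $G$ acts on $\Omega^\bullet_{S/\bk}$ by Lie derivatives, which are null-homotopic by Cartan's formula. As $G$ is connected, it acts trivially on $H^\bullet(\Omega^\bullet_{S/\bk})$. Now $M_r(\bk)^G=\bk$ gives the second isomorphism. In the last case $T$ is a smooth affine complex variety, and its algebraic de Rham cohomology is its singular cohomology by \cite[Theorem 1]{Gro}.
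\end{proof}

\begin{eg}[Matrix algebras]
For $A=M_r(\bk)$ we have $T=G$. Trivializing $\Omega^\bullet_{S/\bk}$ by invariant forms gives
\[
\Omega^n_{\E_r}(A)\cong M_r(\bk)\otimes{\textstyle\bigwedge^n}\mathfrak{sl}_r^* .
\]
The cohomology is that of $\PGL_r$, an exterior algebra on generators of degrees $3,5,\dots,2r-1$ (cf.~\cite[Proposition 3.22]{Mas}).

In degree one the dimension is $r^2(r^2-1)=\dim\Omega^1_{A,u}$, so the first order calculus is the universal one. By Corollary \ref{cor:FLT}, $\dR_{\E_r}(A)=\Omega^\bullet_{A,u}$, whose cohomology is $\bk$. Moreover, by Example \ref{eg:universal}, the categories $\E_r$ and $\Alg_\bk$ give $A$ the same first order calculus but different higher forms. Hence no prolongation procedure which depends only on the first order calculus can produce $\Omega^\bullet_\E$.
\end{eg}

\end{document}
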